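# Collinear self-affine tiles in ℝ³ that are balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which three-dimensional self-affine tiles with consecutive collinear digits are balls, for all expanding characteristic polynomials $x^3+Ax^2+Bx+C$ with $|B|<C$ and $A<|B+\frac12|$. The balls are the tiles with 14 neighbors and three explicit infinite families. All of them are tame.

## 1. Introduction

Let $M$ be an expanding integer $3\times3$ matrix, let $C=|\det M|$, and let $v\in\mathbb Z^3$ be such that $v,Mv,M^2v$ are independent. Let $T$ be the nonempty compact set with
$$MT=\bigcup_{d=0}^{C-1}(T+dv).$$
Up to a linear map, $T$ depends only on the characteristic polynomial $\chi$ of $M$. Replacing $M$ by $-M$ only translates $T$, so we may assume $\chi=x^3+Ax^2+Bx+C$ with $C\ge2$. A *neighbor* is a nonzero $w\in\mathbb Zv+\mathbb ZMv+\mathbb ZM^2v$ with $T\cap(T+w)\ne\emptyset$.

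**Known results.** Leung and Lau [7] determined the analogous planar tiles that are disks. In dimension three:

- Bandt [1] studied the seven twindragons, which have $C=2$. He showed that two of them, including $(A,B,C)=(0,-1,2)$, are not balls. He conjectured that $(-1,-1,2)$ and $(1,1,2)$ are balls.
- Conner and Thuswaldner [4] gave a criterion for individual tiles. They proved that two tiles, one of them Gelbrich's twindragon, are balls.
- For $1\le A\le B<C$, Thuswaldner and Zhang [10] determined the tiles with 14 neighbors and proved that their boundaries are spheres. In [11] they proved that these tiles are balls when $A=1$. They left open $A\ge2$ and negative coefficients. They also conjectured that, apart from sporadic cases, tiles with more than 14 neighbors are not balls.

Balls with special non-collinear digit sets are constructed in [5].

**Theorem.** *Suppose that*
$$|B|<C\quad\text{and}\quad A<|B+\tfrac12|.\tag{$*$}$$
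*The following are equivalent.*

1. *$T$ is homeomorphic to a closed 3-ball.*
2. *$T$ is a tame 3-ball in $\mathbb R^3$.*
3. *$T$ has exactly 14 neighbors, or belongs to one of these families:*
   - (E0) $A=B=0$ *(a box, 26 neighbors);*
   - (E1) $A=B=1$ *(20 neighbors);*
   - (E2) $B=-1$, $A\le-1$, $C\ge2|A|$ *(18 neighbors).*

*Put $a=|A|$ and $b=|B|$. The range $(*)$ splits into four types, and $T$ has 14 neighbors exactly under the following conditions.*

| Type | Range | Conditions |
|---|---|---|
| I | $1\le A\le B$ | $C\ge2(b-a)+2$, $a<b$, and ($b\ge2a-1$ or $C\ge a+b-2$) |
| II | $A\le0\le B$ | $C\ge2(a+b)+2$, $a\le b+1$, $(a,b)\ne(0,0)$ |
| III | $0\le A<-B$ | $C\ge2(b-a)-2$, and ($b\ge2a+2$ or $C\ge a+b+2$) |
| IV | $A,B\le-1$ | $C\ge2(a+b)-2$, $a<b$ |

Row I is [10, Theorem 1.4], which we use. The range $(*)$ contains the whole class of [10, 11] and every expanding $\chi$ with $A<0$.

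The theorem removes the restriction $A=1$, covers every sign pattern, and adds a converse. Within $(*)$ it lists all exceptions to the conjecture of [11]. These include a two-parameter family, and Bandt's two conjectured balls are the first members of (E1) and (E2). We make no claim outside $(*)$.

We use the following classical facts.

- **(F1)** $T$ is the closure of its interior [6].
- **(F2)** A Hausdorff image of $S^2$ under a map whose fibres are proper nonseparating continua is a 2-sphere (Moore [9]).
- **(F3)** Both complementary domains of a 2-sphere in $\mathbb R^3$ are uniformly locally connected. The closure of the bounded one is an absolute retract (see [3]).
- **(F4)** If the bounded domain is locally simply connected at each point of the sphere, its closure is a 3-ball (Bing [2]; see [3]).

## 2. Coordinates and a model by prisms

Put $(\sigma,\tau)=(-1,-1),(-1,1),(1,-1),(1,1)$ in types I, II, III, IV respectively. The first condition in each row of the table becomes
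$$C\ge2(b-A-\sigma).\tag{1}$$
As in the theory of shift radix systems, define for $w\in\mathbb Z^3$ and $0\le d<C$
$$s(w)=bw_1-Aw_2-\sigma w_3,\qquad g_d(w)=\big(\lceil (s(w)-d)/C\rceil,\ w_1,\ w_2\big).$$
The polynomial $C-bx+Ax^2+\sigma x^3$ is $\chi(\pm x)$. We may therefore take $v=\sigma e_3$ and $M(z_0,z_1,z_2)=(z_1,z_2,z_3)$, where $s(z_1,z_2,z_3)=Cz_0$. This polynomial has no zero in $[0,1]$, so $b-A-\sigma<C$.

The tiles of level $k$ are $T^k_z=M^{-k}(T+z)$. The *children* of $T^k_x$ are the tiles $T^{k+1}_z$ with $z=Mx+dv$, and $d$ is the *digit* of $z$. The parent map is $f=g_0$. If $z$ has digit $d$, then
$$f(z+w)=f(z)+g_d(w).$$

An *address* is a sequence $z^{(k)}$ with $f(z^{(k+1)})=z^{(k)}$. Its digits can be prescribed freely, and it represents the point $\bigcap_kT^k_{z^{(k)}}$. Two addresses represent the same point if and only if their difference is bounded.

Differences of addresses are exactly the sequences of *windows* $(w_j,w_{j+1},w_{j+2})$ of integer sequences satisfying
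$$|Cw_j-s(w_{j+1},w_{j+2},w_{j+3})|<C\quad\text{for all }j.$$
We call such sequences *admissible*. Put $S_k(y)=\{z:y\in T^k_z\}$, so that $f(S_{k+1}(y))=S_k(y)$.

Let $E$ consist of $\pm e_3$ and the following six vectors with their negatives.

| Side | Vectors | Values of $s$ |
|---|---|---|
| 1 | $(1,0,0),\ (1,0,\tau)$ | $b,\ b-\sigma\tau$ |
| 2 | $(1,1,0),\ (1,1,1)$ | $b-A,\ b-A-\sigma$ |
| 3 | $(0,1,0),\ (0,1,1)$ | $-A,\ -A-\sigma$ |

Side $i+3$ is the negative of side $i$. Each pair of values consists of consecutive integers. The first two pairs lie in $[0,C]$, and the third lies in $\tau\cdot[0,C-1]$. Hence
$$\{g_d(w):w\in E,\ 0\le d<C\}=E\cup\{0\}.\tag{2}$$

Tile the plane by translates $H_{z_1,z_2}$ of a convex hexagon, adjacent in the directions $\pm(1,0),\pm(1,1),\pm(0,1)$. Let $P_z=H_{z_1,z_2}\times[\ell(z),\ell(z)+1]$, where
$$\ell(z)=z_3-\tfrac13(z_1+z_2)\ \text{ if }\tau=1,\qquad \ell(z)=z_3+\tfrac13(z_1-2z_2)\ \text{ if }\tau=-1.$$
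After a linear change of coordinates, $P_z=P+z$. The nerve $K$ of this tiling is the flag complex on $\mathbb Z^3$ whose edges have differences in $E$. The prism $P$ has two end facets $\pm e_3$ and six sides, in the above cyclic order, with two facets each. By (2), $f$ does not increase graph distances in $K$.

The sets $P'_x=\bigcup_{f(z)=x}P_z$ form another tiling by prisms, and by (2) its nerve is also $K$. In both tilings adjacent columns are cut at different heights. The nonempty intersections of prisms are convex polytopes and form regular cell complexes with isomorphic face posets. Coning over one cell in each translation orbit gives a homeomorphism $\Phi$ of $\mathbb R^3$ with $\Phi(P_x)=P'_x$ and $\Phi(u+z)=\Phi(u)+Mz$.

Following [4], put $Q_n=M^{-n}\Phi^n$. Since $\Phi-M$ is bounded, these homeomorphisms converge uniformly to a $\mathbb Z^3$-equivariant surjection $Q$ with $Q\Phi=MQ$. Thus $Q(P)$ satisfies the set equation of $T$. So $Q$ maps $P^k_z=\Phi^{-k}(P_z)$ onto $T^k_z$.

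A *face of type $w$* is a set $P^k_z\cap P^k_{z+w}$ with $w\in E$. Its subfaces at the next level correspond to the pairs $(d,w')$ with $w'\in E$ and $g_d(w')=w$. For $w=\pm(1,0,0)$ there is one subface, of type $\pm e_3$. Otherwise $\Phi^{k+1}$ maps the face to a vertical rectangle, stacked from subfaces of two alternating types.

**Lemma 1.** *An interior point of a tile lies in no other tile of the same level. If a path joins interior points of $T^k_z$ and $T^k_{z'}$, then $z,z'$ are joined in $K$ through tiles met by the path. In particular $S_k(y)$ is connected in $K$.*

*Proof.* Choose digits so that $s/C$ is rounded toward zero. This sends any $w\in E$ to $0$ in at most four steps. By induction on distance in $K$, suitable digits send any $w\in\mathbb Z^3$ to $0$. Thus $T$ and $T+w$, for $w\neq0$, are affine images under one map of two descendants of the same tile. These overlap in measure zero, by the set equation. Now use (F1).

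For the second assertion, pull the path back by $Q_n$ with $n$ large, and use that $QQ_n^{-1}\to\mathrm{id}$ uniformly. ∎

## 3. The tiles through a point

For large $k$, the map $f:S_{k+1}(y)\to S_k(y)$ is a bijection preserving distances in $K$. If $S_k(y)$ is not a simplex, it contains a pair at distance 2, by Lemma 1. For large $k$, the difference of any such pair is a window of a *critical sequence*: a periodic admissible sequence all of whose windows have distance 2 from $0$. This reduction is the idea behind the Scheicher–Thuswaldner algorithm; see [8]. If there is no critical sequence, the neighbor set is $E$.

We write $\pm$ for $\pm1$ and use an elementary observation.

**(W)** Suppose that every three consecutive terms of a periodic sequence over $\{-,0,+\}$ include both signs. Then the sequence is alternating, or it contains, up to sign, $(+,-,-,+)$ or $(+,-,0,+,-)$.

Put $\alpha=(0,1,0)$, $\beta=(1,0,1)$, and
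$$\Pi=\{0,\alpha,\beta,\alpha+\beta\},\qquad \Pi'=\{0,e_3,(0,1,0),(0,1,1)\},$$
$$O=\{0,(1,1,1),(1,0,0),(1,1,0),(0,1,1),(0,0,1)\}.$$

**Lemma 2.**

(a) *Under the conditions in the table of the Theorem, $T$ has 14 neighbors.*

(b) *In types II and IV, assume (1) and $(a,b)\ne(0,0)$. For large $k$, $S_k(y)$ is a simplex or lies in a translate of $\Pi$.*

(c) *In (E1), for large $k$, $S_k(y)$ is a simplex or a translate of $O$.*

*Proof.* **Types II and IV.** Assume (1) and $(a,b)\neq(0,0)$. The distance from $0$ to $w$ is $\max(0,w_1,w_2,w_3)-\min(0,w_1,w_2,w_3)$.

We first show that a critical sequence has no entry $\pm2$. In type II its largest modulus $W$ satisfies $CW<C+(a+b+1)W\le C+CW/2$, so $W<2$.

In type IV, suppose $w_0=2$. Then $w_1,w_2\in[0,2]$ and $w_3\ge\max(w_1,w_2)-2$. Admissibility and (1) give
$$b(2-w_1)+a(2-w_2)+w_3\le1.$$
So the two entries after a 2 are positive, and the sequence is not constant. We may thus assume $w_1=1$. If $w_2=2$, then $w_3\le0$, which was just excluded. Otherwise $w_2=1$, $a=b=1$ and $w_3=-1$. Then $w_1=1$ forces $w_4\le-1$, and $w_2=1$ forces $w_5\le-3$, which is impossible.

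Hence (W) applies. A nonzero entry has the sign of $s$ on the following window. The block $(+,-,-,+)$ requires $a+b+\sigma<0$. The block $(+,-,0,+,-)$ requires $b+\sigma<0$ and $a+\sigma<0$. Both force $a=b=0$. So the sequence is alternating, which requires $a\ge b+1-\sigma$. This proves (a) for these types.

For (b), pairs at distance 2 differ by $\pm(\beta-\alpha)$, and the common neighbors of $\alpha,\beta$ are $0$ and $\alpha+\beta$. By translation and symmetry, assume $\{\alpha,0,\beta\}\subset S_k(y)$. A further point adjacent to $0$ or to $\alpha+\beta$ is within distance 2 of both $\alpha$ and $\beta$, so it lies in $\Pi$. A point adjacent to $\alpha$ or $\beta$, but not to $0$, is $\pm(\beta-\alpha)$.

In the latter case there is an admissible sequence with windows at distance 3 from $0$ which contains $2,-1,w_2,w_3$. Here $w_2\le2$ and $w_2-3\le w_3\le2$. So $s(-1,w_2,w_3)\le C$ by (1), contradicting admissibility. Since $S_k(y)$ is connected, (b) follows.

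**Types I and III.** Write $(-1)^jw_j=\delta_j-\delta_{j+1}$. The distance of a window from $0$ is the oscillation of the corresponding block of four $\delta$'s. Admissibility becomes
$$|C\delta_0-L|<C,\qquad L=c_1\delta_1+c_2\delta_2+c_3\delta_3-\sigma\delta_4,$$
where $(c_1,c_2,c_3)=(C-b,\ b-a,\ a+\sigma)$.

In a critical sequence, normalize each block to have entries in $\{-,0,+\}$. Given $(\delta_1,\dots,\delta_4)$, there are two possibilities. Either $\delta_0=\pm2$, which we call a *jump*, or the normalization persists and a nonzero $\delta_0$ has the sign of $L$.

Part (a) for type I is in [10]. In type III the hypotheses read
$$c_i\ge1,\qquad c_2\le c_1+c_3+1,\qquad c_3<\max(c_1,c_2).$$
Up to sign, a jump can only start from $(0,+,+,-)$ with $c_1=1$, from $(+,0,+,-)$ with $c_2=1$, or from $(+,+,0,-)$ with $c_3=1$. It produces a block with two zeros. So every block with at most one zero obeys the sign rule. In particular $(+,-,-,*)$ never occurs, since it needs $c_3\ge c_1+c_2$. We now exclude the three jumps.

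- The third produces $(+,0,0,-)$. To keep oscillation 2, the entry preceding this block must be $-$ or $2$. Neither is admissible.
- For $c_2=1$, the sign rule continues $(+,0,+,-)$ by $-$. This gives the forbidden block.
- For $c_1=1$ we have $c_2>c_3$. The sign rule continues $(0,+,+,-)$ by $+,-$, forces $c_2=c_3+1$, and then forces another $-$. This again gives the forbidden block.

So there are no jumps. If $\delta_1,\delta_2,\delta_3$ contained no $-$, then $\delta_0=\delta_4=-$ and $L>0$, a contradiction. Thus (W) applies. The block $(+,-,0,+,-)$ requires $c_3\ge c_1$ at its first entry and $c_3\ge c_2$ at its second. Alternation requires $c_2>c_1+c_3+1$. Both are excluded, which proves (a).

**Family (E1).** Here $L=(C-1)\delta_1+\delta_4$, so there are no jumps. The entry $\delta_0=+$ requires $\delta_1=+$, or $\delta_1=0$ and $\delta_4=+$. Opposite signs are therefore never adjacent. Every block contains both signs, so $\delta$ repeats $(+,0,-,0)$ and $w$ repeats $(1,-1,-1,1)$.

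The digit differences of this sequence are all $\pm(C-1)$, so it determines the digits of both addresses. The map $g_0$ permutes $O$, and the two pairs at distance 2 in $O$ realize these differences. Hence a non-simplex $S_k(y)$ with $k$ large contains a translate of $O$ and has no other pairs at distance 2. A further point adjacent to this translate would be adjacent to all of it, giving a 4-simplex in $K$. This proves (c). ∎

## 4. Tiles that are not balls

Let $G=P\cap P_{e_3}$ be the top of the prism.

**Lemma 3.** *Suppose that $T$ is a ball.*

(a) *No $S_k(y)$ has a cut vertex.*

(b) *The points of $S_k(y)$ with a given ancestor form a connected set in $K$.*

(c) *No fibre of $Q$ contains a compact subset of the lateral surface of $P$ that separates the open top from the open bottom in $\partial P$.*

(d) *Let a fibre $\Theta_0$ of $Q$ meet $\partial G$. Let $G_1,G_2\subset G$ be subfaces of type $\pm e_3$, of any levels. Then some component of $G\setminus\Theta_0$ meets both.*

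*Proof.* Parts (a) and (b) follow from Lemma 1, because the exterior and the interior of each tile are uniformly locally connected.

The interior of $MT$ is connected, so it contains a point $y$ of $T$ lying in a second tile. The set $S_0(y)\subset\{0,v,\dots,(C-1)v\}$ is connected and has no cut vertex. Hence $S_0(y)=\{0,v\}$. Consequently the image of every face of type $\pm e_3$ contains a point lying in exactly two tiles of its level.

For (c), suppose that such a set $\Theta$ exists. Choose two-tile points $y_1,y_2$ in the images of the top and the bottom. For (d), suppose the assertion fails, put $\Theta=\partial G\cup(G\cap\Theta_0)$, and choose two-tile points $y_i\in Q(G_i)$. In both cases the two fibres miss $\Theta$, and no component of $\partial P\setminus\Theta$ meets both.

Take a loop $\gamma$ running from $y_1$ to $y_2$ through $\operatorname{int}T$ and returning outside $T$. In case (d), let it return through $\operatorname{int}(T+e_3)$. Then $\gamma$ contracts in $\mathbb R^3\setminus Q(\Theta)$. In (c) this holds because $Q(\Theta)$ is a point. In (d), $\gamma$ lies in the interior of a translate of the ball $MT$, and this interior misses $Q(\Theta)$.

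For large $n$, the loop $Q_n^{-1}\gamma$ therefore contracts in $\mathbb R^3\setminus\Theta$. It meets $\partial P$ only near the two fibres, and it changes sides near each. So it has odd intersection number with the union of those components of $\partial P\setminus\Theta$ that meet the first fibre. This surface is closed in $\mathbb R^3\setminus\Theta$, a contradiction. ∎

Suppose now that $\chi$ satisfies $(*)$, fails the conditions of the table, and is in none of (E0)–(E2). One of the following cases occurs. In each, we show that $T$ is not a ball and has a neighbor outside $E$.

**Case 1: (1) fails, and we are not in type IV with $b=1$.** The set $S_0(0)$ consists of the periodic points of $g_0$. It contains $0$, $(1,1,1)$ and $(2,2,2)$.

Along a $g_0$-orbit in $E\cup\{0\}$, a nonnegative first entry is followed only by nonnegative ones, and $(-1,-1,-1)$ is not fixed. So periodic points in $E$ have entries in $\{0,1\}$. A nonconstant periodic sequence would have a window $(1,0,*)$. But $g_0$ leads from such a window to $(1,1,0)$, and then to the fixed point $(1,1,1)$. If $b=0$, the window $(1,0,0)$ first passes through $\alpha$ and $\beta$.

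Thus $(1,1,1)$ is the only point of $S_0(0)$ adjacent to $0$. It is a cut vertex, contradicting (a).

**Case 2: type IV, $b=1$, $C<2a$.** The map $g_{C-a}$ fixes $0$ and permutes the hexagon $\beta,\alpha+\beta,\alpha,-\beta,-\alpha-\beta,-\alpha$. Follow the address with constant digit $C-a$ starting at $0$. At each level, the six corresponding faces lie one in each side of $P$, and consecutive ones meet. Their union separates the open top from the open bottom. So does the nested intersection of these unions, which lies in one fibre. This contradicts (c).

**Case 3: type II or IV, (1) holds, and $a>b-\sigma\ge1$.** The map $g_{a-1}$ permutes $\Pi$. By Lemma 2(b), an address ending in the constant digit $a-1$ gives sets $S_k(y)$ that are translates of $\Pi$.

In type II, apply $g_a,g_0,g_{b+1}$ in this order. They send $0,\alpha,\beta,\alpha+\beta$ to $0,\alpha,\alpha,\alpha+\beta$. In type IV, apply $g_a,g_{C-1},g_{C-1},g_0,g_0$. They send these points to $0,-e_3,-e_3,0$. With these preceding digits, one tile contains exactly the two nonadjacent points $\alpha,\beta$. This contradicts (b).

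**Case 4: type I with $a=b\ge2$.** A face of type $(1,1,1)$ has a single subface, of the same type. So it lies in a fibre. Its vertical sides lie in the prisms with offsets $(1,0,0)$ and $(0,1,1)$, which are nonadjacent.

The face $G$ is a stack of $C-a+1$ subfaces of type $(0,1,1)$ and $C-a$ of type $(0,1,0)$. Thus its top subface $G'$ has type $(0,1,1)$. In $G'$ take the subface of type $(1,1,1)$ with digit 1. We have $g_1(1,0,0)=(1,1,0)$ and $g_1(0,1,1)=e_3$. So its vertical sides lie in a vertical side and in the top side of $G'$, and hence in $\partial G$.

This subface therefore separates, in $G$, the two adjoining subfaces of type $(1,1,0)$. Each of these contains a face of type $(1,0,0)$, hence one of type $\pm e_3$. This contradicts (d).

**Case 5: type I or III, with $a<b$, $a+b\ge C+1-2\sigma$ and $2a\ge b+1-\sigma$.** Extend $0,(0,1,1),(1,1,0),(-1,0,1)$ to sequences with $w_{j+3}=-w_j$. For such sequences, admissibility reads
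$$|(C-\sigma)w_j-bw_{j+1}+aw_{j+2}|<C.$$
The pairwise differences are shifts of the sequences starting with $(1,1,0)$ and $(2,1,-1)$. Both are admissible under our inequalities. At each index the four digit offsets therefore fit into $[0,C-1]$, and we obtain four addresses of one point.

At every level, the first two addresses form a triangle of $K$ with each of the other two. So the nested faces between the first two intersect in a continuum that lies in a fibre and joins the two vertical sides of the face of type $(0,1,1)$.

The face $G$ contains $C-a\ge2$ subfaces of type $(0,1,0)$, and two consecutive ones are separated by such a continuum. Each contains a face of type $(1,0,0)$, hence one of type $\pm e_3$. This contradicts (d).

**Case 6: type III, $b=2a+1$, $C\le3a+2$.** If $a=0$, the tile is Bandt's twindragon $\mathcal D$. It has 34 neighbors and is not a ball [1, Proposition 6.4 and Theorem 12.2].

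Let $a\ge1$ and $h=-g_0^4$, so that $h^2=g_{C-1}^4g_0^4$. Under $g_0$,
$$(-1,-2,-2)\mapsto(1,-1,-2)\mapsto(2,1,-1)\mapsto(2,2,1)\mapsto(1,2,2).$$
So $h$ fixes $(-1,-2,-2)$. On $E$, the map $g_0$ acts by
$$(0,1,*)\mapsto e_3\mapsto0,\qquad -e_3\mapsto(1,0,0),$$
$$(-1,*,*)\mapsto(0,-1,*)\mapsto(1,0,*)\mapsto(1,1,0)\mapsto(1,1,1)\mapsto(1,1,1).$$
The only exception is $(-1,0,1)\mapsto(-1,-1,0)$ when $b=C-1$. Hence $-(1,1,1)$ is the only periodic point of $h$ in $E$. The corresponding address with digit period 8 gives a cut vertex, as in Case 1.

Together with Lemma 2(a), this proves the table and the implication $1\Rightarrow3$.

## 5. The boundary is a sphere

In (E0), $T$ is a product of intervals. From now on, $T$ has 14 neighbors or belongs to (E1) or (E2).

In (E1), $g_d$ maps $O$ onto $O$ or $\Pi'$. In (E2), $s(\beta)=0$, and $g_d$ maps $\Pi$ bijectively onto $\Pi$ or $\Pi'$. In particular, two addresses with alternating difference complete to four, so a non-simplex in Lemma 2(b) is a whole translate of $\Pi$.

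The set $\Pi'$ consists of two vertical edges. Since $C\nmid A$, each $g_d$ contracts at least one of them, and the image is a simplex. Therefore
$$\text{every }S_k(y)\text{ is a simplex or a translate of }O,\ \Pi\text{ or }\Pi'.\tag{3}$$
This gives the neighbor counts 20 and 18. It also shows that all neighbors have entries in $\{-1,0,1\}$.

Call a vertex of $S_k(y)$ *central* if it is adjacent to all the others. Each of $O,\Pi,\Pi'$ has two central vertices, and each of their vertical edges contains exactly one. Call a subset *conical* if it is a singleton or contains a central vertex. A conical subset spans a contractible complex.

Inspection of the maps just listed shows two facts about $f:S_{k+1}(y)\to S_k(y)$:

- Preimages of conical subsets are conical.
- Every simplex is the image of a simplex.

By the second fact and compactness, $Q(\bigcap_{z\in\rho}P_z)=\bigcap_{z\in\rho}(T+z)$ for every simplex $\rho$ of $K$.

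**Lemma 4.** *Let $X_1,\dots,X_r\subset S_0(y)$ be disjoint, and suppose that the union of each nonempty subfamily is conical. Then $Q^{-1}(y)\cap\bigcap_i\bigcup_{x\in X_i}P_x$ is a nested intersection of nonempty acyclic compact polyhedra.*

*Proof.* Let $U_i^k$ be the union of the $P^k_z$ with $z\in S_k(y)$ and $f^k(z)\in X_i$. The set in question is $\bigcap_k\bigcap_iU^k_i$. By the nerve theorem, for fixed $k$ all unions of the $U_i^k$ are contractible. By Mayer–Vietoris, their intersection is acyclic. ∎

**Lemma 5.** *$\partial T$ is a 2-sphere, and $F=T\cap(T+e_3)$ is a disk. The boundary circle of $F$ consists of the points of $F$ lying in a third tile.*

*Proof.* Apply Lemma 4 to $\{0\}$ and $S_0(y)\setminus\{0\}$. It shows that $Q$ maps $\partial P$ onto $\partial T$ with nonseparating continua as fibres. So $\partial T$ is a sphere by (F2), and $\operatorname{int}T$ is its bounded complementary domain.

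Let $J$ be the set of points of $F$ in a third tile. Lemma 4, applied to $\{0\}$, $\{e_3\}$ and the rest, shows that $Q:\partial G\to J$ is onto with connected fibres. By (3), $J$ is not a point. So it is a simple closed curve.

The sets $F\setminus J$ and $\partial T\setminus F$ are open in $\partial T$ and partition $\partial T\setminus J$. The first is nonempty because $\operatorname{int}MT$ is connected. The second contains $F-e_3$. Now apply the planar Schoenflies theorem. ∎

## 6. The tile is a tame ball

A *piece* is a descendant $R=T^k_z$ of $T$ with $k\ge1$. Its children $R_0,\dots,R_{C-1}$ form a chain. Consecutive children meet in the pairwise disjoint disks $F_d=R_{d-1}\cap R_d$, and other pairs are disjoint.

Pieces are absolute retracts by (F3). So van Kampen's theorem applies to the chains of sets below: if consecutive members meet in path-connected or empty sets, every loop is a product of conjugates of loops in the members.

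The *facets* of $R$ are the continua $R\cap T^k_{z+w}$ with $w\in E$. In (E1), the facets $\pm(1,1,1)$ are points, as in Case 4. They lie in the facets $\pm(1,1,0)$, and we discard them.

A facet is *outer* if $T^k_{z+w}$ is not a descendant of $T$. Let $Z(R)$ be the union of the outer facets. Let $\Lambda(R)$ be the union of the discarded points and the sets $R\cap T^k_{z+w}$ with $w\notin E\cup\{0\}$. Then
$$Z(R)\subset R\cap\partial T\subset Z(R)\cup\Lambda(R).$$

### 6.1. Avoiding the extra contacts

**Lemma 6.** *Let $Z'\subset Z\subset Z'\cup\Lambda(R)$, with $Z,Z'$ closed in $R$. A loop in $R\setminus Z$ that contracts in $R\setminus Z'$ also contracts in $R\setminus Z$.*

*Proof.* It suffices to find maps $T\to T\setminus\Lambda$ arbitrarily close to the identity, where $\Lambda=\Lambda(T)$. With 14 neighbors, $\Lambda$ is empty.

Let $R'$ be a piece of large level $k$ that meets $\Lambda$. We claim that $\Lambda\cap R'$ lies in the interior of a disk in $\partial R'$ that misses the other pieces of level $k$. Retracting each such $R'$ onto the complementary disk in $\partial R'$ then gives the required map.

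In (E1), $\Lambda$ is finite. By the description of the maps in Section 5, each of its points lies in just one piece of each level. The claim follows.

In (E2), the four sets $T\cap(T+w)$ forming $\Lambda$ are disjoint, so for large $k$ the piece $R'=T^k_z$ meets only one of them. Then $S_k(y)$ is the same translate of $\Pi$ for all $y\in\Lambda\cap R'$. Its only vertex belonging to $T$ is the noncentral vertex $z$.

Let $x,x'$ be the central vertices. By Lemma 4, $I=T^k_z\cap T^k_x\cap T^k_{x'}$ is the image of a segment under a map with connected fibres. If $y'\in I$ lies in another piece of $T$, then $S_k(y')$ is a tetrahedron by (3), so $y'$ is the image of an endpoint. Points of $\Lambda$ are not images of endpoints. Thus $\Lambda\cap R'$ lies in a compact arc that misses the other pieces. A small disk neighborhood of this arc proves the claim. ∎

### 6.2. Two colors on a hexagon

A *coloring* of a piece $R$ divides its outer facets into two classes whose unions $Z_1,Z_2$ are disjoint. Each child $R_d$ inherits a coloring, with unions $Z_{1,d},Z_{2,d}$, and $Z_i=\bigcup_dZ_{i,d}$. In (E1), a discarded facet could inherit a color only together with the facet containing it, so nothing is lost.

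**Lemma 7.** *Let $R$ be a colored piece.*

(a) *If both colors meet the circle $\partial F_d$, they lie in disjoint arcs of it.*

(b) *If $Z_{1,d}$ and $Z_{2,d}$ are both nonempty, then one of them is connected. Moreover, they lie in disjoint continua in $\partial R_d\cap\partial R$.*

*Proof.* Call a side of $R_d$ *cut* if its two vectors have different images under $g_d$. An uncut side is wholly of one color or has no outer facet. A whole side meets both end facets and all facets of the adjacent sides. Opposite sides are disjoint by (3).

Side $i$ is cut exactly when $h_i\equiv d+\frac12\pmod C$, where $h_i$ is the mean of its two values of $s$:
$$h_1=b-\tfrac{\sigma\tau}2,\quad h_2=b-A-\tfrac\sigma2,\quad h_3=-A-\tfrac\sigma2,\quad h_{i+3}=-h_i.$$
Consecutive $h_i$ differ by less than $C$. There are three situations.

- In types III and IV, consecutive values are distinct. So adjacent sides are never both cut.
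- In types I and II with 14 neighbors, at most one consecutive pair and its opposite pair have equal values. This happens for $a=1$ in type I and for $ab=0$ in type II. The common value satisfies $\frac12<|h|<\frac C2$, by (1). So the two pairs are cut in different children, and neither is $R_0$ or $R_{C-1}$.
- In (E1), sides $6,1,2$ are cut in $R_0$, and the others in $R_{C-1}$. As a set, side 2 is a single facet. All facets of side 6 meet all facets of side 1, because they occur together in a translate of $O$.

We conclude:

**(†)** In a child, the colored parts of adjacent sides meet, with at most one exceptional pair. In (E1) and (E2) there is no exception.

(a) Write $F_d$ as $T\cap(T+e_3)$. In each of the six surrounding columns, one tile is adjacent in $K$ to both $0$ and $e_3$. It meets $F_d$ in the image of an edge of the hexagon $G$. With 14 neighbors, no further tile meets $F_d$.

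In the exceptional families, the further tiles are $(0,1,0)$, also $(1,1,0)$ in (E1), and their images under $w\mapsto e_3-w$. Each meets $F_d$ within the edge of its own column. The tiles listed are adjacent to $0$ and belong to sides 2 and 3. Their images are adjacent to $e_3$ and belong to sides 5 and 6.

Mark an edge with color $i$ if a facet of color $i$ on that side, in either child, meets $F_d$. Equal or adjacent edges cannot carry different marks. With 14 neighbors, this holds because a marked edge lies wholly in $Z_i$. In (E1) and (E2), the two marks come from colored sides of one child, and (†) applies.

A cyclic color pattern $1,2,1,2$ would therefore need four marked edges separated by four unmarked ones. There are only six edges. This proves (a).

(b) First suppose that $R_d$ has no outer end facet. Group consecutive colored sides whose colored parts meet into *blocks*. By (†), four blocks would need at least seven sides. So there are at most three, and one color is connected.

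Suppose the other color has two blocks. Join them through the sides between them, or through the common vertical edge if they are adjacent. With 14 neighbors, this connecting set misses the third block, as it does in the prism. In (E1) and (E2), the blocks are three alternate sides. The connecting side is then opposite to the third block, so it misses that block.

Now suppose that an end facet is outer, of color 1, so that $d\in\{0,C-1\}$. Let $X$ be its component in $Z(R_d)$. Every outer facet not in $X$ belongs to a cut side, and is the facet of that side far from this end.

In (E1), take $d=0$ by symmetry. The far facets are $(0,-1,-1)$, $(1,0,-1)$ and $(1,1,0)$. The first two meet each other, and the third meets the end facet. So there are at most two components, and we are done.

In the other cases, the cut sides of $R_d$ are pairwise neither adjacent nor opposite. Three cut sides would give $\pm\frac32\equiv h_1+h_3+h_5=-\frac{\sigma\tau}2\pmod C$. Then $C=2$, so $(A,B,C)=(-1,-1,2)$.

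Even for that tile, four components cannot occur. Take $d=0$ by symmetry. Four components would require the facets $e_3$ and $(1,0,0)$ of $R$ to be outer, and the facet $(1,0,1)$ not to be outer. But $e_3$ is outer only if $R$ has digit 1, and then side 1 of $R$ is uncut.

So there are at most three components, and one color is connected. Suppose there are three, namely $X$ and two far facets $Y,Y'$. Number the sides cyclically so that $Y$ lies in side 1 and $Y'$ in side 3.

If only $Y'$ has color 2, join $Y$ to $X$ through side 6, which is opposite to $Y'$. The case of $Y$ is symmetric. If both have color 2, then $X$ lies in the union of the end facet and side 5. Join $Y$ to $Y'$ along the far edge of side 2, which misses both of these sets by (3). ∎

### 6.3. Contracting loops

Call a coloring of $R$ *split* if there are disjoint closed sets $Y_i\supset Z_i$ in $\partial R$ such that every loop in $\partial R\setminus(Y_1\cup Y_2)$ contracts in $R\setminus Z(R)$.

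**Lemma 8.** *Suppose that the coloring is split and $Z_2$ is a nonempty continuum. Then the following loops contract in $R\setminus Z(R)$:*

(a) *all loops in $\partial R\setminus Z(R)$ sufficiently close to $Z_2$;*

(b) *all loops in $\partial R\setminus(Y_1'\cup Y_2')$, for any disjoint continua $Y_i'\supset Z_i$ in $\partial R$.*

*Proof.* Choose a compact connected surface $\Omega\subset\partial R\setminus Y_1$ that contains $Z_2$ in its interior and whose boundary misses $Y_2$. Its boundary curves contract in $R\setminus Z(R)$. So the inclusion $\Omega\setminus Z_2\to R\setminus Z(R)$ extends over $\partial R\setminus Z_2$. The components of the latter set are simply connected. This proves (a).

In (b), all components of the complement are simply connected except one annulus. Its core bounds a disk that contains $Z_2$ and misses $Z_1$. Within that disk, the core can be moved close to $Z_2$ while avoiding $Z_2$. Now apply (a). ∎

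**Proposition 9.** *Every coloring of every piece is split.*

*Proof.* We use induction on the least $n$ such that no descendant $n$ levels below $R$ meets both $Z_1$ and $Z_2$. If $n=0$, one color is absent, and we take $\partial R$ and $\emptyset$. If $n>0$, the colorings of the children are split by induction.

On each $F_d$, choose disjoint closed sets $D_{i,d}\supset Z_i\cap F_d$ as follows. If both colors occur, use Lemma 7(a) to take two disjoint half-disks. If one color occurs, take $F_d$ for it and $\emptyset$ for the other. If neither occurs, take both empty. In every case $F_d\setminus(D_{1,d}\cup D_{2,d})$ is path connected or empty. Put $D_{i,0}=D_{i,C}=\emptyset$.

In the surface $\partial R_d\cap\partial R$, choose disjoint continua $Y_{i,d}\supset Z_{i,d}$, taking the empty set for an absent color. This is possible by Lemma 7(b). Push them slightly along a collar of the surface, keeping $Z_{i,d}$ fixed, so that $Y_{i,d}$ meets the boundary circles only in $Z_{i,d}$. Put
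$$Y^+_{i,d}=Y_{i,d}\cup D_{i,d}\cup D_{i,d+1},\qquad W_d=\partial R_d\setminus(Y^+_{1,d}\cup Y^+_{2,d}).$$
Then $W_d$ misses $Z(R)$.

Every loop in $W_d$ contracts in $R_d\setminus Z(R_d)$. If both colors occur, this is Lemma 8(b). Otherwise it holds because the complementary domains of a continuum in a sphere are simply connected. By Lemma 6, the loop also contracts in $R_d\setminus Z(R)$.

The intersections $W_{d-1}\cap W_d=F_d\setminus(D_{1,d}\cup D_{2,d})$ are path connected or empty. By van Kampen's theorem, every loop in $\bigcup_dW_d$ contracts in $R\setminus Z(R)$. The disjoint closed sets $Y_i=\partial R\cap\bigcup_dY^+_{i,d}$ show that the coloring is split. ∎

**Corollary 10.** *For every piece $R$, all loops in $R\setminus\partial T$ contract in that set.*

*Proof.* Give one component of $Z(R)$ color 2 and the rest color 1. By Proposition 9 and Lemma 8(a), the loops near that component contract. Such loops, taken over all components, normally generate the fundamental groups of the planar domains forming $\partial R\setminus Z(R)$. With Lemma 6, every loop in $\partial R\setminus\partial T$ therefore contracts in $R\setminus\partial T$.

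Given a loop $\gamma$ in $R\setminus\partial T$, choose a level at which no descendant of $R$ meets both $\gamma$ and $\partial T$. Let $Y$ be the union of the descendants at this level that miss $\partial T$ and the boundaries of the others. Then $\gamma\subset Y$.

For each descendant $R'$ at this level, loops in $(Y\cap R')\setminus\partial T$ contract in $R'\setminus\partial T$. This property passes from children to parents by van Kampen's theorem. Indeed, $F_d\setminus\partial T$ is path connected, because $F_d\cap\partial T\subset\partial F_d$. So the property holds for $R$. ∎

### 6.4. Proof of $3\Rightarrow2$

Let $y\in\partial T$ and let $V$ be a neighborhood of $y$. Consider the following property of a piece $R$, or of $R=T$: for some neighborhood $V'$ of $y$, every loop in $(V'\cap R)\setminus\partial T$ contracts in $V\cap\operatorname{int}T$.

The property is trivial if $y\notin R$, and it holds for $R\subset V$ by Corollary 10. So it holds at all sufficiently deep levels.

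It also passes from children to parents. This is clear if $y$ lies in only one child. If $y\in F_d$, choose $V'$ small with $V'\cap F_d$ connected. Then $(V'\cap F_d)\setminus\partial T$ is path connected, and van Kampen's theorem applies.

Hence the property holds for $T$. Thus $\operatorname{int}T$ is locally simply connected at every boundary point, and $T$ is a ball by (F4).

It remains to prove tameness. Attach an abstract exterior collar to $T$. If a ball $R$ is the union of two balls $R',R''$ meeting in a boundary disk, then $(R,R')$ is homeomorphic to a round ball with a half-ball. This homeomorphism extends over exterior collars. So if $R$ has an exterior collar, then so does $R'$.

Applying this along the chains of children shows that every piece has an exterior collar in the enlarged ball. A piece contained in $\operatorname{int}T$ therefore has bicollared boundary in $\mathbb R^3$. It is tame by the generalized Schoenflies theorem, and so is its affine image $T$.

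The implication $2\Rightarrow1$ is trivial. This completes the proof of the Theorem. ∎
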